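\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\def\ii{\sqrt{-1}}
\def\C{\mathbb{C}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\cp{\operatorname{cap}}
\def\ch{\operatorname{ch}}
\def\db{\overline\partial}
\def\ve{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Singularities of Yang--Mills--Higgs metrics]{Singularities of
hermitian Yang--Mills--Higgs metrics do not depend on the K\"ahler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C07, 32L05}

\keywords{Higgs sheaf, admissible metric, Kobayashi--Hitchin
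correspondence, Weil--Petersson metric}


\begin{abstract}
We prove that any two admissible metrics on a reflexive sheaf are
mutually bounded, also when they belong to different K\"ahler forms.
Within a K\"ahler class, the hermitian Yang--Mills--Higgs metric of a
polystable Higgs sheaf is a Lipschitz function of the K\"ahler form in
the supremum norm, uniformly over the moduli space once the spectrum of
the Higgs field is bounded.
\end{abstract}
\maketitle

\section{Introduction}

The Kobayashi--Hitchin correspondence for vector bundles \cite{UY} was
extended to Higgs bundles by Simpson \cite{Si}, to reflexive sheaves by
Bando and Siu \cite{BS}, and to Higgs sheaves and Higgs $G$--sheaves by
Biswas and Schumacher \cite{BiS}. On a sheaf the resulting metric is
singular. Its construction uses a K\"ahler form, and one would like to
know whether the singularity belongs to the sheaf alone.

Jacob, S\'a Earp and Walpuski \cite{JSW} described the solution at
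isolated singularities modelled on sums of stable bundles over
projective space. Chen and Sun \cite{CS} proved in general that the
tangent cone of the connection at a point is an invariant of the sheaf.
A tangent cone does not determine the metric up to bounded factors: it
ignores logarithmic corrections, and it gives no control along its own
singular set or where bubbling occurs. The variation of the K\"ahler
form for a fixed vector bundle is studied in \cite{De,Kl}.

We answer the question for all reflexive sheaves. Up to bounded factors,
the metric depends neither on the K\"ahler form nor on the Higgs field,
and the K\"ahler condition can even be dropped (Theorem~\ref{local}).
Behind this lies a $C^0$ estimate which is unaffected by singularities
and by bubbling. On a compact manifold it holds with one constant for
all polystable sheaves with given Chern classes (Theorem~\ref{global}).
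To our knowledge this is new already for instantons on K\"ahler surfaces.

The usual maximum principle fails here by a logarithm, since a change of
the K\"ahler form creates an error as large as the full curvature
tensor. We show that the relevant component of the curvature is a closed
form up to a quadratically small term (Proposition~\ref{flat}). This
rests on the integrality of the first Chern class. The quadratic term is
then absorbed by the positive term of the Bochner formula.

It follows that reflexive sheaves and Higgs $G$--sheaves carry canonical
singularity types of metrics. We compute this type for generic
determinantal singularities; no formula is claimed for arbitrary ones.
It also follows that the bi-Lipschitz class of the Weil--Petersson
metric on a moduli space of stable bundles depends only on the K\"ahler
class.

\section{Higgs sheaves and moderate metrics}

Let $X$ be a complex manifold of dimension $n\geq2$, and put $m=2n$. For
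a hermitian form $\omega$ let $\Lambda_\omega$ be the contraction and
$\Delta_\omega=\ii\Lambda_\omega\partial\db$. Let $\cE$ be a reflexive
sheaf of rank $r$, locally free outside an analytic set $S$ of
codimension at least two. A torsionfree sheaf is always replaced by its
double dual. A \textit{metric} on $\cE$ is a smooth hermitian metric $h$
over $X\setminus S$, and $F_h$ is its curvature. The distance to $S$ is
denoted by $\delta_S$. We write $a\lesssim b$ for $a\leq Cb$.

For two metrics write $h'=he^\sigma$, and let $\dist(h,h')$ be the
largest absolute value of an eigenvalue of $\sigma$. We call $h$ and
$h'$ \textit{equivalent} if this function is bounded near every point of
$X$, including the points of $S$. ``Locally bounded'' is always meant in
this sense.

\begin{definition}
{\rm A metric is \textit{moderate} if every local holomorphic section of
$\cE$ or $\cE^\vee$ has norm $O(\delta_S^{-N})$ for some $N$. It is
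\textit{admissible} for a K\"ahler form $\omega$ if $F_h$ is locally
square integrable on $X$ and $\Lambda_\omega F_h$ is locally bounded.}
\end{definition}

By the \L ojasiewicz inequality, two moderate metrics satisfy
$\dist(h,h')\lesssim1+|\log\delta_S|$ locally. Holomorphic sections are
locally bounded for an admissible metric \cite[Theorem 2]{BS}, so
admissible metrics are moderate.

A \textit{Higgs field} is a holomorphic section $\varphi$ of
$\Omega^1_X\otimes\textit{End}(\cE)$ with $\varphi\wedge\varphi=0$. If
$(X,\omega)$ is compact K\"ahler and $(\cE,\varphi)$ is stable, there is
an admissible metric, smooth wherever $\cE$ is locally free, such that
\begin{equation}\label{hym}
\ii\Lambda_\omega(F_h+[\varphi,\varphi^*])=\lambda\cdot\mathrm{Id}
\end{equation}
(\cite[Theorem 3.1]{BiS}; see also \cite{LZZ}). This \textit{hermitian
Yang--Mills--Higgs metric} is unique up to a constant factor. The number
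$\lambda$ depends only on the class $[\omega]$ and the slope. A
polystable Higgs sheaf is a direct sum of stable ones of equal slope,
and there one takes orthogonal sums.

We need a reference metric $\wh h$. As in \cite{BS,BiS}, choose a
composition of blow--ups $p$, locally or over a compact K\"ahler
manifold, for which $p^*\cE/\mathrm{torsion}$ is a vector bundle. Let
$\wh h$ come from a smooth metric on that bundle, and let $\wh F$ be its
curvature. Then $\wh h$ is moderate, $|\wh F|=O(\delta_S^{-N})$, and
$\tr(\wh F\wedge\wh F)$ is an integrable closed current. Also $|\wh F|$
is dominated by the trace of a closed positive $(1,1)$--current, namely
the direct image of a K\"ahler form under $p$. Hence
\begin{equation}\label{ref}
\int_{B(x,\rho)}|\wh F|\lesssim\rho^{m-2}\,.
\end{equation}
The next two lemmas are essentially known \cite{BS,Pr}.

\begin{lemma}\label{morrey}
Let $\omega$ be K\"ahler. Let $h$ be moderate and smooth wherever $\cE$
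is locally free, and let $\Lambda_\omega F_h$ be locally bounded. Then
$h$ is admissible. For $\Omega\Subset X$ and balls in a compact subset
of $\Omega$,
$$
\int_{B(x,\rho)}|F_h|^2\leq C\rho^{m-4}\Big(\int_\Omega|F_h|^2+
\sup_\Omega|\Lambda_\omega F_h|^2\Big)\,,
$$
where $C$ does not depend on $(\cE,h)$. If $X$ is compact, then
$$
\int_X(|F_h|^2-|\Lambda_\omega F_h|^2)\frac{\omega^n}{n!}
=-\frac{8\pi^2}{(n-2)!}\ch_2(\cE)\cdot[\omega]^{n-2}\,.
$$
\end{lemma}

\begin{proof}
Here $S$ has codimension at least three. Write $h=\wh he^\sigma$, and
let $F_t$ and $\partial_t$ belong to $\wh he^{t\sigma}$. With
$\gamma_t=\ii\tr(\partial_t\sigma\wedge\db\sigma)\geq0$ we have
$$
\frac d{dt}\tr(F_t\wedge F_t)=2\db\partial\tr(\sigma F_t)\,,\qquad
\frac d{dt}\ii\tr(\sigma F_t)=\gamma_t-\frac{\ii}2\partial\db\tr\sigma^2\,.
$$
So $T=\tr(F_h\wedge F_h)$ equals
$\tr(\wh F\wedge\wh F)+\partial\db\beta$ outside $S$, where
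\begin{gather*}
|\beta|\lesssim|\sigma||\wh F|+\int_0^1\Lambda_\omega\gamma_t\,dt\,,\\
\int_0^1\Lambda_\omega\gamma_t\,dt=\tfrac12\Delta_\omega\tr\sigma^2+
\tr\big(\sigma\,\ii\Lambda_\omega(F_h-\wh F)\big)\,.
\end{gather*}
Integrating against a cut--off function and using \eqref{ref}, we get
$\int|\beta|\lesssim\rho^{m-2}\log^2\rho$ on a ball of radius $\rho/4$
centered in $\{\rho\leq\delta_S\leq2\rho\}$. This shell is covered by
$O(\rho^{6-m})$ such balls, so $\beta$ has mass $O(\rho^4\log^2\rho)$
on it. Thus the errors from cutting off at distance $\rho$ from $S$ tend
to zero. Since
$$
T\wedge\frac{\omega^{n-2}}{(n-2)!}=(|F_h|^2-|\Lambda_\omega F_h|^2)
\frac{\omega^n}{n!}\,,
$$
it follows first that $F_h$ is locally square integrable, and then that
$T=\tr(\wh F\wedge\wh F)+\partial\db\beta$ as currents on $X$. This
gives the last assertion, because $H^4(X)$ injects into
$H^4(X\setminus S)$.

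Put $E(\rho)=\int_{B(x,\rho)}|F_h|^2$, in coordinates in which
$\omega(x)$ is standard. For $n=2$ there is nothing more to prove. For
$n\geq3$ apply Stokes' theorem to $T\wedge\alpha\wedge\omega^{n-3}$,
where $\alpha$ is the radial primitive of $\omega$. The formula for $T$,
used on the complex tangent spaces of the sphere, gives
$$
(m-4)E(\rho)\leq\rho(1+C\rho)E'(\rho)+C\rho^m\sup|\Lambda_\omega F_h|^2
$$
for almost all $\rho$. Integration yields the estimate.
\end{proof}

\begin{lemma}\label{exist}
Near any point, $\cE$ has an admissible metric for any given K\"ahler
form, smooth wherever $\cE$ is locally free.
\end{lemma}

\begin{proof}
Exhaust the locally free locus in a ball $B$ by smooth domains. On each,
solve $\Lambda_\omega F_{h_j}=0$ with boundary value $\wh h$ \cite{Do}.
The maximum principle and \eqref{ref} give
$$
\dist(h_j,\wh h)(x)\lesssim\int_B|x-y|^{2-m}|\wh F(y)|\,dy
\lesssim1+|\log\delta_S(x)|\,.
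$$
By the interior estimate \cite[Proposition 1]{BS}, a subsequence
converges to a moderate solution. Now use Lemma~\ref{morrey}.
\end{proof}

For a positive measure $\nu$ of mass $\|\nu\|$ put
$I\nu(x)=\int|x-y|^{2-m}d\nu(y)$. Let $\cp$ be the Newtonian capacity,
and $B_\rho=B(0,\rho)\subset\C^n$. Closed sets of $(m-2)$--dimensional
measure zero, such as $S$, have capacity zero. We shall use three
standard facts.
\begin{itemize}
\item[$\mathbf{P_1}$:] $\cp\{I\nu\geq t\}\lesssim\|\nu\|/t$.
\item[$\mathbf{P_2}$:] (Fefferman--Phong \cite{Fe}.) If $W\geq0$ and
$\int_{B(x,\rho)}W^{3/2}\lesssim\rho^{m-3}$ for all balls, then
$\int Wf^2\lesssim\int|df|^2$ for $f\in C_c^\infty$. In particular
$\int_NW\lesssim\cp(N)$. By H\"older's inequality, this applies if
$\int_{B(x,\rho)}W^2\lesssim\rho^{m-4}$.
\item[$\mathbf{P_3}$:] If $-\Delta_\omega f\leq\nu$ on $B_1$, then
$f\leq C(I\nu+\|f\|_{L^1})$ almost everywhere on $B_{1/2}$.
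\end{itemize}

\section{Almost parallel projections}

If $\pi$ is a parallel projection, then $\tr(\pi F)$ is closed. In
general the Bianchi identity bounds its differential by
$|F||\nabla\pi|$, which is of first order in $\nabla\pi$. We need a
bound of second order.

\begin{proposition}\label{flat}
Let $\nabla$ be a unitary connection on a bundle of rank $r$ over
$B_1\setminus S$ whose curvature satisfies
$\int_{B(x,\rho)\cap B_1}|F|^2\leq A\rho^{m-4}$ for all balls. Let
$N\supset S$ be closed in $B_1$, and let $\pi$ be a smooth orthogonal
projection of constant rank $r'>0$ over $B_1\setminus N$. Put
$\theta=\ii\tr(\pi F)$ outside $N$ and $\theta=0$ on $N$. Then there is
a $2$--form $R$ on $B_{1/4}$ with $dR=d\theta$ as currents and
$$
\|R\|_{L^1}\leq C(n,r,A)\Big(\int_{B_1\setminus N}|\nabla\pi|^2+
\cp(N)\Big)\,.
$$
\end{proposition}

For a flat connection and $N$ of codimension three, the related bound on
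the defects of $\pi$ goes back to Brezis, Coron and Lieb \cite{BCL}. The
proof below uses the projection trick of \cite{HKL}, and an argument in
the spirit of the deformation theorem \cite{FF}, written in the double
complex of \cite{We}.

\begin{proof}
It suffices to obtain $\|R\|_{L^1}\lesssim e$ for every number $e$
larger than the expression in parentheses. If $e$ exceeds a fixed
constant we take $R=\theta$. So we assume that $e$ is small.

\textit{Step 1. Extension of $\pi$ across $N$.} Extend $|F|$ by zero,
and let $W^2$ be the Hardy--Littlewood maximal function of $|F|^2$. On a
ball of radius $\rho$, the part of $|F|^2$ outside the double ball
contributes $O(\rho^{-4})$ to $W^2$. Kolmogorov's inequality for the
other part shows that $\int_{B(x,\rho)}W^{3/2}\lesssim\rho^{m-3}$. By
$\mathbf{P_2}$, truncating a test function for $\cp(N)$, we find a
smooth function $0\leq\chi\leq1$ which vanishes near
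$N\cap\overline{B_{1/2}}$ and satisfies
$$
\int|d\chi|^2+\int_{\{\chi<1\}}W\lesssim e\,.
$$

From now on we work on $B_{1/2}$. For $x\notin S$, parallel transport
along rays from $x$ trivializes the bundle outside the closed set $Z_x$
of points $y$ for which the segment $[x,y]$ meets $S$. This set has
dimension at most $m-3$. The connection form satisfies
$|a_x(y)|\lesssim\int_{[x,y]}|F|$. Use polar coordinates at $y$, cut the
radius into dyadic intervals, and apply Minkowski's inequality, as in
\cite{He}. This gives
$$
\Big(\int|a_x(y)|^2dx\Big)^{1/2}\lesssim
\sum_{j\geq0}\min\big(2^{-j}W(y),\,2^j\big)\lesssim W(y)^{1/2}\,.
$$
So we can fix $x$ with $\int_{\{\chi<1\}}|a_x|^2\lesssim e$.

Let $Y$ be a hermitian matrix of operator norm at most one, viewed as an
endomorphism by this trivialization. Put $\tau=\chi\pi+(1-\chi)Y$. Then
$$
|\nabla\tau|\lesssim\chi|\nabla\pi|+|d\chi|+(1-\chi)|a_x|\,.
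$$
Let $g$ be the gap after the $r'$ largest eigenvalues of $\tau$. Where
$g>0$, let $\wt\pi$ be the spectral projection for these eigenvalues, so
that $|\nabla\wt\pi|\lesssim|\nabla\tau|/g$. (If $r'=r$, simply take
$\wt\pi=\mathrm{Id}$.) At each point the mean of $g^{-2}$ over $Y$ is
bounded by a constant. Indeed, $g\geq1/4$ if $\chi\geq3/4$. Otherwise
$\tau$ has bounded density in a bounded set of hermitian matrices, and
$g^{-2}$ is locally integrable by Weyl's integration formula. Hermitian
matrices with a multiple eigenvalue have codimension three. By Fubini's
and Sard's theorems we can therefore choose $Y$ so that $\wt\pi$ is
smooth outside a closed set $Z$, which is covered by countably many
smooth images of manifolds of dimension $m-3$, and so that
$$
P:=|\nabla\wt\pi|^2\quad\text{satisfies}\quad\int P\lesssim e\,.
$$

The form $\wt\theta=\ii\tr(\wt\pi F)$ equals $\theta$ where $\chi=1$, so
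$\|\theta-\wt\theta\|_{L^1}\lesssim e$. It is square integrable and $Z$
has capacity zero. Hence
$$
\Sigma:=d\wt\theta=\ii\tr(\nabla\wt\pi\wedge F)
$$
as currents. It remains to find a primitive of $\Sigma$ of norm $O(e)$.
The curvature of the line bundle $\det(\mathrm{im}\,\wt\pi)$, multiplied
by $\ii$, is $\wt\theta+q$ with $|q|\lesssim P$. Almost every affine
triangle misses $Z$. So for almost every affine tetrahedron $D$,
\begin{equation}\label{integral}
\int_D\Sigma+\int_{\partial D}q\;\in\;2\pi\mathbb Z\,.
\end{equation}

\textit{Step 2. A covering.} Extend $P$ and $\Sigma$ by zero. Let
$\delta>0$ be a small constant, to be fixed in Step 3. Call $B(z,t)$
\textit{heavy} if $\int_{B(z,t)}P>\delta t^{m-2}$, and \textit{light}
otherwise. On a light ball,
\begin{equation}\label{light}
\int_{B(z,t)}(t|\Sigma|+P)\lesssim\sqrt\delta\,t^{m-2}\,.
\end{equation}
As $e$ is small, heavy balls have radius less than $1/100$. Choose
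$0<s_0<1/100$ with $s_0\int|\Sigma|\leq e$. Let $s(y)$ be the supremum
of $s_0$ and of the numbers $t-|y-z|/100$, where $B(z,t)$ is heavy. The
function $s$ has Lipschitz constant $1/100$, and $B(y,t)$ is light for
$t>s(y)$.

Every heavy ball lies in a concentric heavy ball $B(z,t)$ such that
$B(z,t')$ is light for all $t'\geq2t$. Among balls of the latter kind,
Vitali's lemma selects disjoint ones $B(z_j,t_j)$ with
$s\leq s_0+\sum2t_j\mathbf 1_{B(z_j,203t_j)}$. By \eqref{light},
\begin{equation}\label{sS}
\int s|\Sigma|\lesssim e+\sum t_j^{m-2}\lesssim e/\delta\,.
\end{equation}

Take a maximal, necessarily finite, family of points
$y_i\in\overline{B_{1/4}}$ for which the balls $B(y_i,s_i/5)$ are
disjoint, where $s_i=s(y_i)$. Put $U_i=B(y_i,s_i)$ and
$U_i^*=B(y_i,4s_i)$. The balls $B(y_i,s_i/2)$ cover
$\overline{B_{1/4}}$. The $U_i^*$ are light and have bounded overlap.
Each $U_i$ meets a bounded number of the $U_j$; these have comparable
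radii and lie in $U_i^*$. Let $\{\psi_i\}$ be a partition of unity on
$B_{1/4}$ subordinate to $\{U_i\}$, with $|d\psi_i|\lesssim1/s_i$.

\textit{Step 3. Construction of the primitive.} Choose points
$x_i\in U_i$ independently and uniformly at random. Let $K_i$ be the
homotopy operator of the Poincar\'e lemma with center $x_i$. Define
alternating \v Cech cochains for $\{U_i\}$ by
$$
b_i=K_i\Sigma\,,\qquad a_{ij}=K_iK_j\Sigma\,,\qquad
f_{ijk}=K_iK_jK_k\Sigma\qquad(i<j<k)\,.
$$
Let $q_{ijk}$ and $\Sigma_{ijkl}$ be the integrals of $q$ and $\Sigma$
over the affine simplices with the indicated vertices. If $\check\delta$
denotes the \v Cech differential, the homotopy formula gives
\begin{equation}\label{cech}
db=\Sigma\,,\qquad da=\check\delta b\,,\qquad df=\check\delta a\,,\qquad
(\check\delta f)_{ijkl}=\pm\Sigma_{ijkl}\,,
\end{equation}
with a universal sign. Let $Q_i$ be the sum of the quantities
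$$
\int_{U_i}|b_i|\,,\quad s_i^{-1}\!\int_{U_i}|a_{ij}|\,,\quad
s_i^{-2}\!\int_{U_i}|f_{ijk}|\,,\quad s_i^{m-2}|q_{ijk}|\,,\quad
s_i^{m-2}|\Sigma_{ijkl}|
$$
over all simplices of the nerve which contain $i$. A fixed convex
combination of at most four independent random points of these balls has
density $O(s_i^{-m})$. So the expectation of $Q_i$ is at most $Cw_i$,
where $w_i=\int_{U_i^*}(s|\Sigma|+P)$. The same bound, applied to
mollifications, shows that \eqref{cech} holds almost surely although
$\Sigma$ is only integrable.

The event $Q_i>C'w_i$ has probability at most $C/C'$. It depends only on
the $x_j$ with $U_j\cap U_i\neq\emptyset$, so it is independent of the
collection of all but a bounded number of the other events. For a large
constant $C'$, independent of $\delta$, the Lov\'asz local lemma
\cite{EL} says that with positive probability $Q_i\leq C'w_i$ for all
$i$. Fix such a choice of points, for which \eqref{integral} and
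\eqref{cech} hold as well.

By \eqref{light}, the numbers $\Sigma_{ijkl}+(\check\delta q)_{ijkl}$
are $O(\sqrt\delta)$. They lie in $2\pi\mathbb Z$, so they all vanish
once $\delta$ is fixed small enough. Hence $g_{ijk}=f_{ijk}\pm q_{ijk}$
is a cocycle, and $dg_{ijk}=(\check\delta a)_{ijk}$. Put
$$
g_{jk}=\sum_i\psi_ig_{ijk}\,,\qquad
a_k=\sum_j\psi_j(a_{jk}-dg_{jk})\,.
$$
Then $a_l-a_k=a_{kl}-dg_{kl}$. So the forms $b_k-da_k$ agree on overlaps
and define a form $\wt R$ on $B_{1/4}$ with $d\wt R=\Sigma$. We have
\begin{align*}
dg_{jk}&=\sum_i\big(g_{ijk}\,d\psi_i+\psi_i(\check\delta a)_{ijk}\big)\,,\\
da_k&=\sum_j\big(d\psi_j\wedge(a_{jk}-dg_{jk})+\psi_j(b_k-b_j)\big)\,.
\end{align*}
Therefore $\|\wt R\|_{L^1}\lesssim\sum Q_i\lesssim\sum w_i\lesssim e$ by
\eqref{sS}. Take $R=\wt R+\theta-\wt\theta$.
\end{proof}

\section{Comparison of hermitian Yang--Mills--Higgs metrics}

These are our two main results.

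\begin{theorem}\label{local}
Let $\cE$ be a reflexive sheaf on a complex manifold, and let $\omega$
and $\omega'$ be any hermitian forms. Let $h$ and $h'$ be moderate
metrics for which $\Lambda_\omega F_h$ and $\Lambda_{\omega'}F_{h'}$ are
locally bounded. Then $h$ and $h'$ are equivalent. In particular, all
admissible metrics on $\cE$, for all K\"ahler forms, are equivalent.
\end{theorem}

\begin{theorem}\label{global}
Let $\omega_0$ and $\omega_1$ be cohomologous K\"ahler forms on a compact
connected manifold $X$, and put $\omega_t=(1-t)\omega_0+t\omega_1$. Given
$r$ and $D$, there is a constant $C$ with the following property. Let
$(\cE,\varphi)$ be a polystable reflexive Higgs sheaf of rank $r$ with
$$
|c_1(\cE)\cdot[\omega_0]^{n-1}|\leq D\,,\qquad
-\ch_2(\cE)\cdot[\omega_0]^{n-2}\leq D\,,
$$
such that the eigenvalues of $\varphi(\xi)$ have modulus at most $D$ for
all $\omega_0$--unit tangent vectors $\xi$. Then the hermitian
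Yang--Mills--Higgs metrics $h_t$ for $\omega_t$ can be normalized so that
$$
e^{-C|s-t|}h_s\leq h_t\leq e^{C|s-t|}h_s\qquad(0\leq s,t\leq1)
$$
wherever $\cE$ is locally free.
\end{theorem}

Some hypothesis on the classes is necessary in Theorem~\ref{global},
since the metrics degenerate at a wall of stability \cite{Kl}. Both
theorems will be derived from a Harnack inequality, which we prove first.

Let $h$ and $h'$ be moderate metrics on a Higgs sheaf $(\cE,\varphi)$
over a ball or a compact manifold. Write $\Lambda$, $\Lambda'$, $\Delta$
for $\Lambda_\omega$, $\Lambda_{\omega'}$, $\Delta_\omega$. Norms without
subscript, and the connection $\nabla$, belong to $h'$. Put
$V=1+|F_{h'}|$ and $\eta=\Lambda-\Lambda'$. We assume:
\begin{itemize}
\item[$\mathbf{H_1}$:] $\omega$ and $\omega'$ have fixed positive lower
bounds and fixed bounds on sufficiently many derivatives, and
$\|\omega-\omega'\|_{C^1}\leq\ve$;
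\item[$\mathbf{H_2}$:] $\int_{B(x,\rho)}V^2\leq A\rho^{m-4}$ for all
balls, and $|\varphi|\leq A$;
\item[$\mathbf{H_3}$:] for both $(h,\omega)$ and $(h',\omega')$, the
eigenvalues of the left side of \eqref{hym} are within $\kappa$ of a
constant $\lambda$, where $\kappa\leq\ve$ and $|\lambda|\leq A$.
\end{itemize}
Constants may depend on $n$, $r$, $A$ and the fixed bounds in
$\mathbf{H_1}$.

Let $\sigma_1\geq\dots\geq\sigma_r$ be the eigenvalues of $\sigma$, where
$h'=he^\sigma$. Put $u_k=\sigma_1+\dots+\sigma_k$ and
$g_k=\sigma_k-\sigma_{k+1}$, with $u_0=0$ and $g_r=\infty$. Where
$g_k>0$, the function $u_k$ is smooth, and so is the spectral projection
$\pi$ for $\sigma_1,\dots,\sigma_k$. It is orthogonal for both metrics.

\begin{lemma}\label{bochner}
We have $\Delta u_k\geq-C_1\ve V$ as distributions, also across $S$.
Where $g_k>0$, with $\theta=\ii\tr(\pi F_{h'})$ and a constant $c>0$,
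$$
\Delta u_k\geq\big(c\min(g_k,1)-C\ve\big)
\big(|\nabla\pi|^2+|[\varphi,\pi]|^2\big)-\eta\theta-2r\kappa\,.
$$
\end{lemma}

\begin{proof}
The two Chern connections induce connections on $\det(\mathrm{im}\,\pi)$
with the same $(0,1)$--part. They are unitary for metrics of ratio
$e^{u_k}$, so their curvatures differ by $\db\partial u_k$. Let
$\beta=(1-\pi)\circ\db\circ\pi$ and $\gamma=\pi\circ\db\circ(1-\pi)$. The
Gauss equation gives
$$
\Delta u_k=\tr\big(\pi\,\ii\Lambda(F_h-F_{h'})\big)+
(|\beta|_h^2-|\beta|^2)+(|\gamma|^2-|\gamma|_h^2)\,.
$$
Since $|\beta|^2\leq e^{-g_k}|\beta|^2_h$ and
$|\gamma|_h^2\leq e^{-g_k}|\gamma|^2$, the last two terms add up to at
least $(1-e^{-g_k})|\db\pi|^2$. For either metric,
$$
-\tr\big(\pi\,\ii\Lambda[\varphi,\varphi^*]\big)
=|(1-\pi)\varphi\pi|^2-|\pi\varphi(1-\pi)|^2\,.
$$
So the Higgs terms contribute at least $(1-e^{-g_k})|[\varphi,\pi]|^2$ in
the same way, and replacing $\Lambda$ by $\Lambda'$ in the one for $h'$
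costs $C\ve|[\varphi,\pi]|^2$. With $\mathbf{H_3}$ this proves the second
inequality.

At an arbitrary point $x\notin S$, take the exterior product of
eigenvectors for $\sigma_1,\dots,\sigma_k$. Extend it to a local
holomorphic section $\xi$ of $\bigwedge^k\cE$ whose covariant derivative
for $h$ vanishes at $x$. The function $\log(|\xi|^2/|\xi|_h^2)$ touches
$u_k$ from below at $x$. Its Laplacian there is at least
$\tr(\pi\,\ii\Lambda(F_h-F_{h'}))$, where $\pi$ projects onto the chosen
eigenvectors, and as before this is at least $-C_1\ve V$. So the first
inequality holds outside $S$ in the barrier sense, and hence for
distributions. It extends across $S$ by cutting off, because
$u_k=O(|\log\delta_S|)$ and $\{\delta_S<\rho\}$ has volume $O(\rho^4)$.
\end{proof}

Put $b_j=2j(2r-j)$, so that $2b_j-b_{j-1}-b_{j+1}=4$. Let $\ell=M\ve$,
where $M$ is a large constant and $\ve\leq1/M$. Until $M$ is fixed, all
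constants are independent of it. Suppose that $\Theta$ is a superharmonic
function for $\Delta$, of class $C^2$ outside $S$, with
\begin{equation}\label{major}
\Theta\geq\ell\qquad\text{and}\qquad u_j\leq b_j\Theta\quad
\text{for all }j\,.
\end{equation}
Fix $1\leq k\leq r$, and put
$$
v=b_k\Theta-u_k\geq0\,,\qquad N=S\cup\{v\geq\ell\}\,.
$$
The set $N$ is closed. If $k<r$, then outside $N$
$$
g_k=2u_k-u_{k-1}-u_{k+1}\geq4\Theta-2v\geq2\ell\,.
$$
So $\pi$ and $\theta$ are defined outside $N$. Set $\theta=0$ on $N$. For
large $M$, Lemma~\ref{bochner} shows that
\begin{equation}\label{mu}
\mu:=-\Delta v+\eta\theta+C_1\ve V\mathbf 1_N+2r\kappa
\end{equation}
is a positive measure, and that
\begin{equation}\label{mulow}
|\nabla\pi|^2+|[\varphi,\pi]|^2\lesssim\mu/\ell\qquad\text{outside }N\,.
\end{equation}
For the Hodge operator of $\omega'$, the $(1,1)$--form $\theta$ satisfies
\begin{equation}\label{star}
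*\theta=(\Lambda'\theta)\frac{\omega'^{\,n-1}}{(n-1)!}-
\theta\wedge\frac{\omega'^{\,n-2}}{(n-2)!}\,.
\end{equation}
If $\omega'$ is closed, this expresses $d^*\theta$ algebraically by
$d\theta$ and $d(\Lambda'\theta)$.

\begin{proposition}\label{harnack}
Let the above data be given on a ball of fixed size with center
$x_0\notin S$, and assume $v(x_0)\leq\ve$. There are constants $\rho_0>0$
and $C_2$ such that, for all sufficiently large $M$, the mean of $v$ over
$B(x_0,\rho_0)$ is at most $C_2\ve$.
\end{proposition}

\begin{proof}
Use coordinates centered at $x_0$ in which $\omega(x_0)$ is standard. A
subscript $0$ on an operator means that its coefficients are frozen at
$x_0$. Let $\theta_\rho$ be the pull--back of $\theta$ under
$z\mapsto\rho z$. Let $\bar v(\rho)$ be the mean of $v$ over $B_\rho$,
and put
\begin{gather*}
\bar\mu(\rho)=\rho^{2-m}\mu(B_\rho)\,,\qquad
c(\rho)=\rho^{2-m}\cp(N\cap B_\rho)\,,\\
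e(\rho)=\bar\mu(\rho)/\ell+c(\rho)\,,\qquad
a(\rho)=\sup_\xi\Big|\int\langle\theta_\rho,\xi\rangle\Big|\,.
\end{gather*}
Here $\xi$ runs over the $2$--forms with $\|\xi\|_{C^1}\leq1$ which
vanish outside $B_1$. Both $a$ and $c$ are bounded. In Steps 1 and 2 we
dilate $B_\rho$ to $B_1$. This preserves the curvature bound in
$\mathbf{H_2}$. Afterwards the coefficients of $\Delta-\Delta_0$ and
$\Lambda'-\Lambda'_0$ are $O(\rho)$, and those of $\eta-\eta_0$ are
$O(\ve\rho)$.

\textit{Step 1. Decay of $a$.} By Proposition~\ref{flat} and
\eqref{mulow}, $d\theta_\rho=dR$ on $B_{1/4}$ with
$\|R\|_{L^1}\lesssim\min(1,e(\rho))$; for the bound $1$ take
$R=\theta_\rho$. Let $\Xi$ be the pair $(R,\Lambda'_0\theta_\rho)$ on
$B_{1/4}$, extended by zero. As $\Lambda'\theta$ is bounded,
$$
\|\Xi\|_{L^1}\lesssim\min(1,e(\rho)+\rho)\,.
$$
By \eqref{star} for the constant form $\omega'(x_0)$, the corresponding
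Hodge Laplacian of $\theta_\rho$ is obtained from $\Xi$ by a homogeneous
operator of order two with constant coefficients. Thus
$$
\theta_\rho=T\Xi+\gamma\qquad\text{on }B_{1/4}\,,
$$
where $\gamma$ is harmonic and $T$ is a Fourier multiplier with smooth
homogeneous symbol of degree zero. For $\xi$ supported in $\overline{B_1}$
we have $|\langle T\Xi,\xi\rangle|\lesssim\|\Xi\|_{L^1}\|\xi\|_{C^1}$. The
mean value property now gives
$$
\sup_{B_{1/5}}|\gamma|\lesssim\min(1,a(\rho)+e(\rho)+\rho)\,.
$$
Pulling back by $z\mapsto qz$ multiplies the size of a $2$--form by
$q^2$. We can therefore fix $0<q<1/6$ such that
\begin{equation}\label{deca}
a(q\rho)\leq\tfrac12a(\rho)+C(e(\rho)+\rho)\,.
\end{equation}

\textit{Step 2. Decay of $c$.} Let $w$ be the Newtonian potential with
$-\Delta_0w=\mathbf 1_{B_1}\eta_0\theta_\rho$. Then
$\|w\|_{W^{2,2}(B_1)}\lesssim\ve$. The function
$w_1=(-\Delta_0)^{-1}\eta_0T\Xi$ is the convolution of $\Xi$ with a
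homogeneous kernel of degree $2-m$, so $|w_1|\lesssim\ve I|\Xi|$. On
$B_{1/5}$ we have $-\Delta_0(w-w_1)=\eta_0\gamma=O(\ve)$, and the $L^1$
norm of $w-w_1$ is $O(\ve)$. Hence
$$
|w|\lesssim\ve(1+I|\Xi|)\qquad\text{on }B_{1/6}\,.
$$
By \eqref{mu}, $-\Delta(v+w)\leq\nu$ on $B_1$, where $\nu$ is the sum of
the dilated measure $\mu$, of $|(\eta-\eta_0)\theta_\rho|$ and of
$|(\Delta-\Delta_0)w|$. So $\|\nu\|\lesssim\bar\mu(\rho)+\ve\rho$, and
$\mathbf{P_3}$ gives
$$
v\leq C_3(\bar v(\rho)+\ve)+C\,I(\nu+\ve|\Xi|)\qquad\text{on }B_{1/6}\,.
$$
This holds at every point outside $S$, because at such a point both sides
are the limits of their averages. Suppose that $M\geq4C_3$ and
$\bar v(\rho)\leq\ell/(4C_3)$. Then the potential term is at least
$\ell/2$ on $N\setminus S$. By $\mathbf{P_1}$,
$c(q\rho)\lesssim\bar\mu(\rho)/\ell+(e(\rho)+\rho)/M$. For large $M$ we
obtain
\begin{equation}\label{decc}
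c(q\rho)\leq\tfrac12c(\rho)+C(\bar\mu(\rho)/\ell+\rho)\,.
\end{equation}

\textit{Step 3. Summation over all scales.} Suppose that
$\bar v\leq\ell/(4C_3)$ on $(0,\rho]$. Put $\rho_j=q^j\rho$ and
$J=\sum_{j\geq1}\bar\mu(\rho_j)$. This sum is finite, since $x_0\notin N$
and so $v$ is $C^2$ near $x_0$. Summing \eqref{decc} and \eqref{deca}
over the radii $\rho_j$, $j\geq1$, gives
\begin{equation}\label{sum}
\sum_{j\geq0}\big(a(\rho_j)+c(\rho_j)\big)\lesssim1+J/\ell\,.
\end{equation}
Let $G\geq0$ be the radial function supported in $\overline{B_\rho}$ for
which $-\Delta_0G$ is the Dirac measure at $0$ minus the normalized
Lebesgue measure of $B_\rho$. It is $C^{1,1}$ away from $0$, it satisfies
$|\nabla^iG|\lesssim|z|^{2-m-i}$ for $i\leq2$, and $G\gtrsim|z|^{2-m}$ on
$B_{\rho/2}$. Integrating \eqref{mu} against $G$, we get
\begin{multline*}
\bar v(\rho)+\int G\,d\mu\leq v(x_0)+
\int G\,(\eta\theta+C_1\ve V\mathbf 1_N+2r\kappa)\\
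+C\int_{B_\rho}v\,|z|^{1-m}\,,
\end{multline*}
where the last term comes from $\Delta-\Delta_0$. That term is at most
$C\rho\sup_{(0,\rho]}\bar v$. On the left, $\int G\,d\mu\gtrsim J$.

Split $G$ by a partition of unity into pieces supported in the annuli
$\rho_{j+2}\leq|z|\leq\rho_j$. The integral of the $j$--th piece against
$\eta_0\theta$ is $O(\ve a(\rho_j))$. Against $(\eta-\eta_0)\theta$ and
$\kappa$ it is $O(\ve\rho_j)$. Against $\ve V\mathbf 1_N$ it is
$O(\ve c(\rho_j))$ by $\mathbf{P_2}$. So \eqref{sum} yields
$$
\bar v(\rho)+C^{-1}J\leq C\ve+\frac CMJ+C\rho\sup_{(0,\rho]}\bar v\,.
$$
For large $M$ the term with $J$ on the right is absorbed. The same
inequality holds for all smaller radii. Hence there are $\rho_0$ and
$C_2\geq1$ such that, for $\rho\leq\rho_0$,
$$
\sup_{(0,\rho]}\bar v\leq\frac{M\ve}{4C_3}\quad\text{implies}\quad
\sup_{(0,\rho]}\bar v\leq C_2\ve\,.
$$
The function $\bar v$ is continuous and tends to $v(x_0)\leq\ve$ at $0$.
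For $M>4C_2C_3$ it follows that $\bar v\leq C_2\ve$ on $(0,\rho_0]$.
\end{proof}

\begin{proposition}\label{apriori}
There is $\ve_0>0$ such that, if $\mathbf{H_1}$--$\mathbf{H_3}$ hold near
$\overline{B_4}$ with $0<\ve\leq\ve_0$, then
$$
\sup_{B_1\setminus S}\dist(h,h')\lesssim\ve+\int_{B_4}\dist(h,h')\,.
$$
\end{proposition}

\begin{proof}
Fix $M$ as in Proposition~\ref{harnack}, and let $\ve_0=1/M$. Denote the
right side by $Q$. Let $\cG$ be the Dirichlet Green operator of $-\Delta$
on $B_4$. Its kernel is comparable to $|x-y|^{2-m}$ on compact subsets.
Let $0\leq\zeta\leq1$ be smooth, equal to $0$ on $B_{3/2}$ and to $1$
outside $B_{7/4}$. Apply Lemma~\ref{bochner} and $\mathbf{P_3}$ on balls
of radius $1/4$. For a suitable $C$, the positive superharmonic function
$$
\Theta_0=CQ+C\ve\,\cG(\zeta V)
$$
then dominates all $u_j$ on $\overline{B_3}\setminus B_2$. On $B_1$ we
have $\Theta_0\lesssim Q$. The function $\delta_S^{-3}$ is integrable, and
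$\psi=\cG(\delta_S^{-3})$ satisfies $\psi\gtrsim1/\delta_S$ near
$S\cap\overline{B_3}$. (Put $\psi=0$ if $S$ is empty.) Both $\Theta_0$ and
$\psi$ are $C^2$ outside $S$.

For $t>0$ let $L$ be the supremum of $u_j/b_j-\Theta_0-t\psi$ over
$1\leq j\leq r$ and over $\overline{B_3}\setminus S$. Suppose $L>\ell$.
Since the $u_j$ grow at most logarithmically, the supremum is attained,
for some $k$ and some $x_0\in B_2\setminus S$. Then
$\Theta=L+\Theta_0+t\psi$ satisfies \eqref{major} on $B_3$, and
$v(x_0)=0$. As $b_kL\leq u_k+v$, averaging over $B(x_0,\rho_0)$ and using
Proposition~\ref{harnack} gives $L\lesssim Q$. This also holds if
$L\leq\ell$. Letting $t\to0$, we obtain $\sigma_1\lesssim Q$ on
$B_1\setminus S$. The same argument for the dual Higgs sheaf bounds
$-\sigma_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Fix a point $x$ and coordinates centered there. For each K\"ahler form
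$\alpha$ with constant coefficients, choose an admissible metric
$h_\alpha$ near $x$ by Lemma~\ref{exist}. By Lemma~\ref{morrey} it
satisfies $\mathbf{H_2}$, with $\varphi=0$ and a constant that is valid
for all dilations of small balls about $x$ to $B_4$. Let $\ve_0(\alpha)$
be the corresponding number from Proposition~\ref{apriori}.

Let $(h,\omega)$ be as in the theorem, and suppose that $\omega(x)$ is
within $\ve_0(\alpha)/2$ of $\alpha$. Dilate $B(x,4\rho)$ to $B_4$, and
divide the forms by $\rho^2$. As $\rho\to0$, the form $\omega$ tends
smoothly to the constant form $\omega(x)$, and both $\Lambda_\omega F_h$
and $\Lambda_\alpha F_{h_\alpha}$ are $O(\rho^2)$. So
Proposition~\ref{apriori} applies with $h'=h_\alpha$ and $\lambda=0$. It
shows that $h$ and $h_\alpha$ are equivalent near $x$.

In particular, the class of the germ of $h_\alpha$ at $x$ is a locally
constant function of $\alpha$. The forms $\alpha$ make up a connected
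set, so this class is constant. Near $x$, the metrics $h$ and $h'$ of the
theorem are equivalent to $h_{\omega(x)}$ and $h_{\omega'(x)}$
respectively, and therefore to each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Decompose $(\cE,\varphi)$ into stable summands, and let $h_t$ be the
orthogonal sum of their hermitian Yang--Mills--Higgs metrics. On each
summand normalize by $\int_X\log\det(h_0^{-1}h_t)\,\omega_0^n=0$.

We first verify $\mathbf{H_2}$ uniformly, bounding $\varphi$ by Simpson's
method. If commuting nilpotent matrices satisfy
$\sum[\varphi_a,\varphi_a^*]=0$, then a common null vector is also killed
by the adjoints, so by induction all $\varphi_a$ vanish. Homogeneity and
compactness now give
$|\varphi|^2\lesssim|\Lambda_{\omega_t}[\varphi,\varphi^*]|+D^2$. By
\eqref{hym} and the Bochner formula,
$$
\Delta_{\omega_t}|\varphi|^2\geq|\Lambda_{\omega_t}[\varphi,\varphi^*]|^2
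-C|\varphi|^2\geq C^{-1}|\varphi|^4-C\,.
$$
The function $|\varphi|$ is bounded by \cite[Theorem 2]{BS}, so the
maximum principle applies in spite of $S$ and bounds it uniformly. Thus
$\Lambda_{\omega_t}F_{h_t}$ is uniformly bounded. By Lemma~\ref{morrey},
$\mathbf{H_2}$ holds for all $h_t$ with a constant independent of
$(\cE,\varphi)$. It then holds for each summand. So we may assume that
$(\cE,\varphi)$ is stable.

Take $(h,\omega)=(h_s,\omega_s)$ and $(h',\omega')=(h_t,\omega_t)$. Then
$\mathbf{H_1}$--$\mathbf{H_3}$ hold with $\kappa=0$ and $\ve=C|s-t|$. By
Theorem~\ref{local}, the number
$$
L=\max_{1\leq j\leq r}\ \sup_{X\setminus S}\,u_j/b_j
$$
is finite. We claim that $L\leq\ell=M\ve$ if $M$ is a large constant and
$0<\ve\leq1/M$. The theorem follows from this by exchanging $s$ and $t$
and subdividing $[0,1]$.

Suppose $L>\ell$. Then the constant $\Theta=L$ satisfies \eqref{major}.
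Choose $k$ and $x_0\notin S$ with $v(x_0)\leq\ve$. We have
$-\Delta v\geq-C_1\ve V$, and $\Delta v$ has integral zero, so its total
variation is $O(\ve)$. Hence $v$ is within $O(\ve)$ in $L^1$ of its mean
over $X$. By Proposition~\ref{harnack}, that mean is $O(\ve)$. If $k=r$,
the normalization gives $L\lesssim\ve$, which is impossible for large $M$.
So $k<r$.

Put $e=\mu(X)/\ell+\cp(N)$, where measures are formed with $\omega^n$ and
capacities in a fixed finite atlas. We shall show that $e=0$.
Proposition~\ref{flat} and a partition of unity give $d\theta=dR+R'$ on
$X$, with $\|R\|_{L^1}+\|R'\|_{L^1}\lesssim e$. By \eqref{hym} we have
$|\Lambda'\theta-k\lambda|\lesssim|[\varphi,\pi]|^2$ outside $N$. Also
$\int_NV\lesssim e$ by $\mathbf{P_2}$. In view of \eqref{mulow}, the triple
$$
\Xi=(R,\,R',\,\Lambda'\theta-k\lambda)
$$
has $L^1$ norm $O(e)$. Since $\omega$ and $\omega'$ have the same volume,
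$$
\int_X(\eta\theta)\,\omega^n=n\int_X\theta\wedge(\omega^{n-1}-
\omega'^{\,n-1})+\int_X(\Lambda'\theta-k\lambda)(\omega'^{\,n}-\omega^n)\,.
$$
Moreover $\omega^{n-1}-\omega'^{\,n-1}=d\Psi$ with
$\|\Psi\|_{C^1}\lesssim\ve$. So both integrals on the right are
$O(\ve e)$. Integrating \eqref{mu} over $X$, we find
\begin{equation}\label{mass}
\mu(X)\lesssim\ve e\,.
\end{equation}

By \eqref{star} and Hodge theory for $\omega'$, we can write
$\theta=\gamma+T\Xi$. Here $\gamma$ is harmonic, with
$|\gamma|\lesssim\|\theta\|_{L^1}\lesssim1$, and $T$ is a classical
pseudodifferential operator of order zero. Let $\cG$ be the Green operator
of $-\Delta$ on $X$. The operator $\cG\eta T$ has order $-2$, and
$\eta/\ve$ is bounded in $C^\infty$. Its kernel is therefore bounded by
$C\ve$ times the kernel of $I$. Applying $\cG$ to \eqref{mu} gives
$$
v\leq C_4\ve+C\,I(\mu+\ve|\Xi|+\ve V\mathbf 1_N)
$$
outside $S$. For $M\geq2C_4$, property $\mathbf{P_1}$ and \eqref{mass}
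imply $\cp(N)\lesssim e/M$. Together with \eqref{mass} this gives
$e\lesssim e/M$. As $e$ is finite, it vanishes for large $M$.

Thus $N$ has capacity zero, and by \eqref{mulow} the projection $\pi$ is
parallel and commutes with $\varphi$ outside $N$. Being bounded, it extends
to a parallel section over $X\setminus S$. By reflexivity it extends to a
holomorphic idempotent of $(\cE,\varphi)$ of rank $0<k<r$. This contradicts
stability.
\end{proof}

\section{Canonical metrics, Higgs $G$--sheaves and moduli}

By Lemma~\ref{exist} and Theorem~\ref{local}, the local admissible metrics
on a reflexive sheaf $\cE$ over any complex manifold define a single
equivalence class. A partition of unity provides global representatives.
We call it the \textit{canonical class of metrics} on $\cE$.

\begin{corollary}\label{functor}
The canonical class is compatible with direct sums, duals, reflexive
tensor products, and pull--back by holomorphic submersions, in particular
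by biholomorphic maps. Homomorphisms of reflexive sheaves are locally
bounded for it.
\end{corollary}

\begin{proof}
The first three operations preserve admissibility for a fixed K\"ahler
form. A submersion is locally a projection, and we may use a product form
on its source. The last statement is \cite[Theorem 2]{BS}.
\end{proof}

Since the K\"ahler form is now at our disposal, the class can be computed
from a symmetric model whenever there is one.

\begin{corollary}
Let $r\geq2$, and let $f:X\to\mathrm{Hom}(\C^p,\C^{p+r})$ be holomorphic
and transversal to all strata of constant rank. Let $h_f$ be the quotient
metric on the reflexive sheaf
$\cE=\mathrm{coker}(f:\cO_X^p\to\cO_X^{p+r})$. Then every admissible metric
on $\cE$, for every K\"ahler form, is equivalent to
$$
\det(f^*f)^{1/r}\,h_f\,.
$$
\end{corollary}

\begin{proof}
The class of the displayed metric does not change under holomorphic changes
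of frames, or when an identity block is split off from $f$. Near a given
point $x$ we may thus assume $f(x)=0$, and then $f$ is a submersion. By
Corollary~\ref{functor} it suffices to treat the tautological matrix over
$\mathrm{Hom}(\C^p,\C^{p+r})$, with the flat K\"ahler form. There the
displayed metric is moderate and invariant under $\mathrm U(p+r)$. The
stabilizer of an injective matrix acts irreducibly on its cokernel, so
$\Lambda F$ is scalar. The factor $\det(f^*f)^{1/r}$ makes the induced
metric on $\det\cE\cong\cO$ constant. Hence $\Lambda F=0$, and
Theorem~\ref{local} applies.
\end{proof}

Let $G$ be a connected complex reductive group with Lie algebra
$\mathfrak g$, let $K\subset G$ be a maximal compact subgroup, and put
$Z=G/[G,G]$. A principal $G$--sheaf on a compact K\"ahler manifold $X$
includes a holomorphic $G$--bundle $E_G$ over some $X\setminus S$ and a
torsionfree extension of the associated bundle
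$E_G([\mathfrak g,\mathfrak g])$. A hermitian Yang--Mills--Higgs connection
in the sense of \cite[Section 4]{BiS} is the Chern connection of a
reduction of $E_G$ to $K$. By definition it induces an admissible
connection on $E_G([\mathfrak g,\mathfrak g])$, and on the associated
$Z$--bundle it induces a connection which extends smoothly over $X$.

\begin{corollary}
On a principal $G$--sheaf, consider two reductions to $K$ which define
hermitian Yang--Mills--Higgs connections, for any two K\"ahler forms and any
two Higgs fields. Then their distance in the fibers of $E_G/K$ is bounded on
$X\setminus S$.
\end{corollary}

\begin{proof}
The induced metrics on $E_G([\mathfrak g,\mathfrak g])$ are equivalent by
Theorem~\ref{local}. The induced reductions of the $Z$--bundle extend
smoothly over $X$, because their connections do. The homomorphism
$G\to\mathrm{GL}([\mathfrak g,\mathfrak g])\times Z$ has finite kernel and
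closed image, so it is proper. The assertion follows.
\end{proof}

Finally, let $(E,\varphi)$ be a stable Higgs bundle. The Zariski tangent
space of the moduli space at $(E,\varphi)$ is the first cohomology of the
complex of $\textit{End}(E)$--valued forms with differential
$\db+[\varphi,\,\cdot\,]$. The Weil--Petersson norm of a class is the least
$L^2$ norm of a representative, taken with the hermitian Yang--Mills--Higgs
metric \cite{BiS2}. The moduli space is in general not compact, because
curvature may concentrate and stable bundles may approach semistable
sheaves. Neither phenomenon affects the following estimate.

\begin{corollary}
Cohomologous K\"ahler forms on a compact manifold induce bi-Lipschitz
equivalent Weil--Petersson metrics on the whole moduli space of stable
vector bundles with given rank and Chern classes. For stable Higgs bundles
the same holds over every bounded subset of the Hitchin base.
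\end{corollary}

\begin{proof}
The complex does not depend on the K\"ahler form. By Theorem~\ref{global},
the two $L^2$ norms on it are equivalent, with a constant independent of
$(E,\varphi)$. So are the induced norms on cohomology.
\end{proof}

\end{document}
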